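\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bn}{\mathbf n}

\title{A short proof of the symmetry-enhanced Lieb-Robinson bounds for Bose-Hubbard type Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwahara and Lemm found that translation invariance and an on-site repulsion $n^p$ restrict the information velocity of lattice bosons in $D$ dimensions to $v\sim t^{D/(p-D-1)}$. We give a short, self-contained proof. It expands to finite order in the hopping over very short time steps, and it needs neither a truncated dynamics nor a Lieb-Robinson bound for spin systems. One estimate yields both of their local approximation theorems, with better exponents. We also prove their bound on the expectation of the commutator, for an arbitrary second observable. Their bound on the trace norm of the commutator is false in that generality, as we show by an example. We prove it with an additional term, which is harmless whenever the second observable leaves the particle density polynomially bounded.
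\end{abstract}

\section{Introduction}

A Lieb-Robinson bound (LRB) \cite{LR} says that the commutator $[O(t),\tilde O]$ of two local observables is small while the distance $d(O,\tilde O)$ between their supports exceeds $vt$. Here $O(t)=\ee^{\ii tH}O\ee^{-\ii tH}$. For spin systems, $v$ is set by the norm of the local interactions. For lattice bosons, a hopping term is as large as the local particle number, so the commutator has to be tested against a suitable state $\rho$.

\subsection{Earlier bounds for bosons}
We consider Hamiltonians on a finite graph $\Lambda$ of the form
\begin{equation}\label{eq:H}
H=\sum_{e}h_e+W,\qquad h_{\{x,y\}}=J_{xy}(b_x^\dagger b_y+b_y^\dagger b_x),\qquad |J_{xy}|\le\bar J,
\end{equation}
where $e$ runs over the edges and $W$ is a function of the occupation numbers $n_x=b_x^\dagger b_x$. Linear or almost linear light cones are known for several special classes of states \cite{SHOE,KS,YL,FLS}. For general states of bounded density, Kuwahara, Vu and Saito \cite{KVS} obtained $v\sim t^{D-1}$ up to logarithms. Elgart and Lemm \cite{EL} recently gave a shorter proof of this, and Lemm and Rubiliani \cite{LRu} gave a short proof of $v\sim t^{D+\epsilon}$.

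Kuwahara and Lemm \cite{KL} lowered the exponent to $D/(p-D-1)$ for translation-invariant systems with repulsion $n_x^p$. Theirs is the only proof we know of. Like \cite{KVS,EL,LRu}, it compares the dynamics with one in which the occupation numbers are truncated. It imports an LRB for the truncated dynamics from \cite{KS} and several moment and truncation estimates from \cite{KVS}, and it treats trace norms and expectations separately. We show that these ingredients can be dispensed with.

\subsection{Statement of the result}
Following \cite{KL}, put $v_1(t)=t^{D/(p/2-D-1)}$ and $v_{\rm ex}(t)=t^{D/(p-D-1)}$, and write $n_X=\sum_{x\in X}n_x$.

\begin{theorem}[Commutator bounds]\label{thm:comm}
Let $\Lambda$ be a discrete $D$-dimensional torus and let $H$ in \eqref{eq:H} be translation invariant, with
\[
W=\sum_x\big(n_x^p+\tilde w(n_x)\big),\qquad |\tilde w(n)|\le c\,(n+1)^{p-\epsilon}
\]
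for some $c,\epsilon>0$. Let $\rho$ be a translation-invariant state with $E_\rho=\tr(\rho H)/|\Lambda|<\infty$. Fix $X_0\subset\Lambda$ and $\beta\ge0$. There is $C=C(D,\bar J,p,c,\epsilon,E_\rho,X_0,\beta)$ such that the following holds for all bounded $O,\tilde O$ with $\operatorname{supp}O=X_0$ and $[O,n_{X_0}]=0$, provided $t\ge1$ and $R=d(O,\tilde O)\ge1$.
\begin{itemize}
\item[(I)] If $p>2D+2$ and $\sigma^2=\sup_x\tr(\rho\,\tilde On_x\tilde O^\dagger)$, then
\[
\|\rho[O(t),\tilde O]\|_1\le C\|O\|\big(\|\tilde O\|+R^{-\beta}\sigma\big)\Big(\frac{v_1(t)t}{R}\Big)^{p/2-D-1}.
\]
\item[(II)] If $p>D+1$, then
\[
|\tr(\rho[O(t),\tilde O])|\le C\|O\|\|\tilde O\|\Big(\frac{v_{\rm ex}(t)t}{R}\Big)^{p-D-1}.
\]
\end{itemize}
\end{theorem}

Part (II) is exactly \cite[Theorem 1.1(II)]{KL}. Part (I) differs from \cite[Theorem 1.1(I)]{KL} by the term $R^{-\beta}\sigma$. This term cannot be dropped: Proposition \ref{prop:counter} is a counterexample to the statement without it. Since $\beta$ is arbitrary, the original bound holds whenever $\sigma/\|\tilde O\|$ is at most a fixed power of $R$. For example, $\sigma^2\le C\|\tilde O\|^2|\operatorname{supp}\tilde O|$ if $\tilde O$ conserves the particle number.

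The general results of \cite{KL}, Theorems 2.4 and 2.5 there, approximate $O(t)$ by a local operator under a moment condition. Theorem \ref{thm:main} below contains both and improves their exponents.

\subsection{Discussion}
The idea is to divide $[0,t]$ into about $R$ steps of length $\delta\sim t/R$, and to let the support of the observable grow by a layer of \emph{fixed} thickness in each step. Crossing the layer takes at least $p$ hops, and each hop costs a factor $\delta n_x$. The error of a step is therefore $\delta^p\sum_x n_x^p$, summed over the layer, and this is what the $p$-th moment controls. The layers are disjoint, so the total error is $R^D(t/R)^p$.

Commutators need an additional argument. In \cite{KL} they are bounded by applying H\"older's inequality to $[\Delta,\tilde O]$, where $\Delta$ is the error of the local approximation. However, $\|\rho\Delta\|_1$ does not control $\|\rho\tilde O\Delta\|_1$, and $\tr(\rho\Delta)$ does not control $\tr(\rho\Delta\tilde O)$. The first of these obstacles is also noted, for another model, in \cite{SKK}. We instead apply our short-time estimate to $\tilde O$ and use energy conservation once more.

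Several ingredients are borrowed. The concatenation of short-time bounds comes from \cite{K,KS} and is also used in \cite{KL}. The moment bound in Lemma \ref{lem:energy}(a) is from \cite{KL}. Lemma \ref{lem:weight} is a version of the particle propagation bounds of \cite{SHOE,KVS}, and is closest to the weighted estimates of \cite{EL}; we prove it by a Combes--Thomas conjugation \cite{CT}. Removing $W$ by the interaction picture is standard \cite{NRSS}. Exploiting the conserved energy of the dynamics restricted to a ball is familiar from classical anharmonic lattices; see, e.g., \cite{BCDM}. We prove every estimate that we use.

\subsection{Organization}
Section \ref{sec:setup} states Theorem \ref{thm:main}. Section \ref{sec:strategy} reduces it to a short-time LRB, which is proved in Section \ref{sec:short}. Section \ref{sec:comm} proves Theorem \ref{thm:comm}. The counterexample is in Appendix \ref{app}, on which nothing else depends.

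\section{Setup and main result}\label{sec:setup}

\subsection{Notation and assumptions}
Let $d$ be the graph distance and $X[r]=\{x:d(x,X)\le r\}$. We identify an edge with its two endpoints.

\begin{assump}[Graph]\label{ass:graph}
There are $\gamma,D\ge1$ with $|\{x\}[r]|\le\gamma r^D$ for all $x\in\Lambda$ and $r\ge1$.
\end{assump}

\begin{assump}[Interaction]\label{ass:W}
There is an integer $k\ge1$ such that $W=\sum_Zw_Z$, where each $Z\subset\Lambda$ has diameter at most $k$ and $w_Z$ is an arbitrary real function of $(n_x)_{x\in Z}$.
\end{assump}

In \cite{KL}, this volume bound is obtained from a hypothesis on surface growth, which we do not need. By a \emph{Hamiltonian} we mean any operator \eqref{eq:H} satisfying these assumptions with the given $\bar J$ and $k$. We write $\tau_s^K(A)=\ee^{\ii sK}A\ee^{-\ii sK}$ and $A(s)=\tau^H_s(A)$. An operator $O$ on $X_0$ \emph{changes the particle number by at most $q_0$} if $\Pi_{n_{X_0}=m'}O\Pi_{n_{X_0}=m}=0$ for $|m-m'|>q_0$, where $\Pi$ denotes spectral projections.

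\subsection{Statement of the main result}

\begin{theorem}[Local approximation]\label{thm:main}
Let $p>1$, and suppose that the state $\rho$ satisfies
\begin{equation}\label{eq:moment}
\tr(\rho\,n_x(s)^p)\le C_p\qquad\text{for all }x\in\Lambda,\ s\in[0,T].
\end{equation}
Fix $X_0\subset\Lambda$ and $q_0\ge0$. There is $C=C(D,\gamma,\bar J,k,p,C_p,|X_0|,q_0)$ with the following property. For $R\ge1$ and $t\in[1,T]$ there is a unitary $V$, supported on $X_0[R]$ and commuting with $n_{X_0[R]}$, such that for every bounded $O$ on $X_0$ that changes the particle number by at most $q_0$, the operator $\Delta=O(t)-V^\dagger OV$ satisfies
\begin{align}
|\tr(\rho\Delta)|&\le C\|O\|\,R^D(t/R)^p,\label{eq:mainex}\\
\|\rho\Delta\|_1\le\|\rho^{1/2}\Delta\|_2&\le C\|O\|\,R^{(D+1)/2}(t/R)^{p/2}.\label{eq:maintr}
\end{align}
\end{theorem}

The bounds in \cite[Theorems 2.5 and 2.4]{KL} are, respectively,
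\begin{equation}\label{eq:KL}
\Big(\frac{v_{\rm ex}(t)t}{R}\Big)^{p-D-1}=R^D(t/R)^{p-1},\qquad
\Big(\frac{v_1(t)t}{R}\Big)^{p/2-D-1}=R^D(t/R)^{p/2-1}.
\end{equation}
They are trivial for $t>R$ and follow from Theorem \ref{thm:main} for $t\le R$.\footnote{We use $v_1$ as defined in \cite[Theorem 1.1]{KL}, which is what the proof there produces. Where the definition is recalled before Theorem 2.4 of that paper, $D$ is misprinted as $D-1$.} The velocities given by \eqref{eq:mainex} and \eqref{eq:maintr} are $t^{D/(p-D)}$ for $p>D$ and $t^{(D+1)/(p-D-1)}$ for $p>D+1$.

\section{Proof strategy for Theorem \ref{thm:main}}\label{sec:strategy}

\subsection{Terminology}
We normalize $\|O\|=1$. Constants $C$ depend only on the parameters listed in the theorem being proved. We regard $\psi=\rho^{1/2}$ as a unit vector in the Hilbert--Schmidt space, on which operators act from the left, and we set $\psi_s=\ee^{-\ii sH}\psi$. Then
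\[
\tr(\rho A(s))=\langle\psi_s,A\psi_s\rangle,\qquad \|\rho A\|_1\le\|\rho^{1/2}A\|_2=\|A^\dagger\psi\|.
\]
Each sector of fixed particle number is finite dimensional. All operators to which we apply the estimates of Sections \ref{sec:strategy} and \ref{sec:short} change the particle number by a bounded amount. We may therefore compute on finite-particle vectors and extend by density.

A \emph{weight with slope $\kappa$} is an operator $\cD=1+\sum_x\nu_xn_x$ such that $0\le\nu_x\le2$ and $|\nu_x-\nu_y|\le\kappa\min(\nu_x,\nu_y)$ on every edge. We write
\[
B\prec\eta\,\cD^m\qquad\text{if}\qquad\|\cD^aB\cD^{-a-m}\|\le C_a\eta\quad\text{for all }a\in\mathbb R.
\]
This relation is preserved by adjoints. For a product of operators, the right-hand sides multiply.

\begin{lemma}[Weights]\label{lem:weight}
Let $\cD$ be a weight with slope $\kappa$ and let $K$ be a Hamiltonian.
\begin{itemize}
\item[(a)] $\|\cD^a\ee^{\ii sK}\cD^{-a}\|\le\ee^{C_a\kappa|s|}$ for all $a,s\in\mathbb R$.
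\item[(b)] If $\nu\ge1$ at both ends of $e$, then $h_e\prec\cD$.
\end{itemize}
\end{lemma}

The proof is in Section \ref{sec:short}. Fix $\alpha\ge D$; until Section \ref{sec:comm} one may take $\alpha=D$. Fix an integer $\ell\ge p\max(\alpha,k+1)$ and put $L=4\ell+k+2$. We may assume
\begin{equation}\label{eq:standing}
6Lt\le R^{1-1/p},
\end{equation}
since otherwise the right-hand sides of \eqref{eq:mainex} and \eqref{eq:maintr} are bounded below and $V=1$ will do. The number of time steps will be $N=\lfloor R/(3L)\rfloor$. Then $2NL<R$ and $t/N\le6Lt/R\le R^{-1/p}$.

The operator
\[
\cM=1+R^{-\alpha}\cZ,\qquad\cZ=\sum_x\ee^{-d(x,X_0)/R}n_x,
\]
is a weight with slope $2/R$. We call $A$ \emph{tame} if $A\prec\cM^0$. We need three facts.
\begin{itemize}
\item $O$ is tame. Indeed, it is a sum of at most $2q_0+1$ contractions, each of which shifts $\cM$ by a constant of modulus at most $q_0$.
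\item A product of any number of factors $\ee^{\ii s_jK_j}$ with $\sum|s_j|\le R$ is tame, by Lemma \ref{lem:weight}(a).
\item $\|\cM^{p/2}\psi_s\|\le C$ for $s\in[0,T]$. This follows from \eqref{eq:moment}, Minkowski's inequality, and the bound $\sum_x\ee^{-d(x,X_0)/R}\le CR^D$.
\end{itemize}

\subsection{The short-time LRB and its concatenation}
For $1\le i\le2N$ define the layers and seminorms
\[
\Sigma_i=X_0[iL]\setminus X_0[(i-1)L],\qquad\|u\|_i^2=\sum_{x\in\Sigma_i}\|(\cM+n_x)^{p/2}u\|^2 .
\]
We cut the hopping in the middle of $\Sigma_i$. Let $r_i=(i-1)L+2\ell+1$, let $S_i$ be the set of edges that meet $X_0[r_i+k]\setminus X_0[r_i]$, and put
\[
K_i=H-\sum_{e\in S_i}h_e .
\]
Note that $e[2\ell]\subset\Sigma_i$ for $e\in S_i$. Let $K_i^{\rm in}$ consist of the hopping terms inside $X_0[r_i]$ and the $w_Z$ with $Z$ meeting $X_0[r_i]$. It is supported in $X_0[r_i+k]$, and $K_i-K_i^{\rm in}$ is supported outside $X_0[r_i]$. The two parts commute, because they overlap only through their diagonal terms. Hence:
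\begin{itemize}
\item If $A$ is supported in $X_0[(i-1)L]$, then $\tau_s^{K_i}(A)=\tau_s^{K_i^{\rm in}}(A)$ is supported in $X_0[iL]$.
\item If $A$ is supported outside $X_0[iL]$, then $\tau_s^{K_i}(A)$ is supported outside $X_0[(i-1)L]$.
\end{itemize}

\begin{theorem}[Short-time LRB]\label{thm:short}
Let $H$ be any Hamiltonian, let $|\delta|\le R^{-1/p}$, and let $A$ be tame and supported outside $\Sigma_i$. Then $E=\tau_\delta^H(A)-\tau_\delta^{K_i}(A)$ satisfies, for all vectors $u,u'$,
\[
|\langle u,Eu'\rangle|\le C|\delta|^p\|u\|_i\|u'\|_i,\qquad\|Eu\|\le C|\delta|^{p/2}\|u\|_i .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:short}]
Let $\delta=t/N$ and fix an offset $\theta\in\{0,\dots,N-1\}$. Any offset works here; we will average over it in Section \ref{sec:comm}. Define
\[
O_0=O,\qquad O_j=\tau_\delta^{K_{\theta+j}}(O_{j-1}),\qquad E_j=O_{j-1}(\delta)-O_j\qquad(1\le j\le N).
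\]
Each $O_j$ is supported in $X_0[(\theta+j)L]$ and is tame, uniformly in $j$. Also $O_N=V^\dagger OV$ with
\[
V=\ee^{-\ii\delta K^{\rm in}_{\theta+1}}\cdots\ee^{-\ii\delta K^{\rm in}_{\theta+N}},
\]
which is supported in $X_0[R]$ and commutes with $n_{X_0[R]}$. Telescoping gives
\begin{equation}\label{eq:tele}
\Delta=O(t)-O_N=\sum_{j=1}^NE_j(t-j\delta).
\end{equation}
We have $\|\psi_s\|_i^2\le C|\Sigma_i|$ for $s\in[0,T]$, and $\sum_i|\Sigma_i|\le CR^D$. Thus Theorem \ref{thm:short} yields
\[
|\langle\psi,\Delta\psi\rangle|\le C\delta^p\sum_j|\Sigma_{\theta+j}|\le C\delta^pR^D,\qquad
\|\Delta\psi\|\le C\delta^{p/2}\sum_j|\Sigma_{\theta+j}|^{1/2}\le C\delta^{p/2}(NR^D)^{1/2}.
\]
The first bound is \eqref{eq:mainex}. The second, applied to $O^\dagger$, is \eqref{eq:maintr}.
\end{proof}

\section{Proof of Theorem \ref{thm:short}}\label{sec:short}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
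In the occupation basis, $b_x^\dagger b_y$ maps a configuration $\bn$ with $n_y\ge1$ to a configuration $\bn'$, with coefficient
\[
\sqrt{(n_x+1)n_y}\le n_x+n_y=n_x'+n_y' .
\]
It changes $\cD\ge1$ by $\nu_x-\nu_y\in[-2,2]$, so $\cD(\bn')/\cD(\bn)\in[\frac13,3]$. This proves (b).

The matrix $\cD^aK\cD^{-a}-K$ has zero diagonal. Its $(\bn',\bn)$ entry has modulus at most
\[
C_a(n_x+n_y)\frac{|\nu_x-\nu_y|}{\cD(\bn)}\le C_a\kappa\,\frac{\nu_xn_x+\nu_yn_y}{\cD(\bn)},
\]
and the same bound holds with $\bn'$ in place of $\bn$. The graph has bounded degree, so all absolute row and column sums are at most $C_a\kappa$. By Schur's test, $\|\cD^aK\cD^{-a}-K\|\le C_a\kappa$. Since $K$ is self-adjoint and $\cD^a\ee^{\ii sK}\cD^{-a}=\exp(\ii s\cD^aK\cD^{-a})$ in each sector, (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Write $K=K_i$ and take $\delta>0$; negative $\delta$ is treated identically. Duhamel's formula gives
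\begin{equation}\label{eq:duhamel}
E=\sum_{e\in S_i}E_e,\qquad E_e=\ii\int_0^\delta\tau^H_{\delta-s}\tau_s^K\big([\tau^K_{-s}(h_e),A]\big)\,ds .
\end{equation}

\smallskip\noindent\underline{Step 1:} \emph{A weight for each edge.}
Let $\lambda=R^{-1/p}$. For $e\in S_i$ set
\[
\cD=\cD_e=\cM+\mathcal B,\qquad\mathcal B=\sum_{x\in e[2\ell]}\lambda^{d(x,e[\ell])}n_x .
\]
At distance $2\ell$ from $e$, the coefficient of $\mathcal B$ is $\lambda^\ell\le R^{-\alpha}$, which is at most a constant times that of $\cM$. Hence $\cD$ is a weight with slope $C/\lambda$. By Lemma \ref{lem:weight}, for $|s|\le\delta\le\lambda$ and all edges $f\subset e[\ell]$,
\begin{equation}\label{eq:orders}
\ee^{\ii sH}\prec\cD^0,\qquad\ee^{\ii sK}\prec\cD^0,\qquad h_f\prec\cD .
\end{equation}
Also $A\prec\cD^0$. Indeed, $A$ is tame and commutes with $\mathcal B$, so for $a\ge0$
\[
\|\cD^aAu\|\le C_a\big(\|\cM^aAu\|+\|\mathcal B^aAu\|\big)\le C_a'\|\cD^au\| .
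\]
The case $a<0$ follows by applying this to $A^\dagger$.

\smallskip\noindent\underline{Step 2:} \emph{Expansion to finite order.}
We claim that if $B\prec\cD^j$ is supported in $e[r]$ and $r+m(k+1)\le\ell$, then
\begin{equation}\label{eq:claim}
[\tau^K_s(B),A]\prec\delta^m\cD^{j+m}\qquad\text{for }|s|\le\delta .
\end{equation}
For $m=0$ this follows from Step 1. For $m\ge1$ write
\[
\tau_s^K(B)=\tau_s^W(B)+\ii\int_0^s\tau^K_{s-s'}(B_{s'})\,ds',\qquad B_{s'}=[K-W,\tau^W_{s'}(B)].
\]
The $w_Z$ commute with each other and with $\cD$. So $\tau^W_s(B)$ is supported in $e[r+k]$, commutes with $A$, and satisfies $\tau^W_s(B)\prec\cD^j$. Only the boundedly many hopping terms that meet $e[r+k]$ contribute to $B_{s'}$. Hence $B_{s'}$ is supported in $e[r+k+1]$, and $B_{s'}\prec\cD^{j+1}$ by \eqref{eq:orders}. Applying the case $m-1$ to $B_{s'}$ proves \eqref{eq:claim}.

Taking $B=h_e$ and using \eqref{eq:duhamel}, we obtain
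\begin{equation}\label{eq:Ee}
E_e\prec\delta^m\cD^m\qquad\text{for }m=1,\dots,\lceil p\rceil .
\end{equation}

\smallskip\noindent\underline{Step 3:} \emph{Summing over the edges.}
Let $(m,\Pi)$ be either $(\lceil p\rceil,\Pi_{\delta\cD\le1})$ or $(1,\Pi_{\delta\cD>1})$. In both cases \eqref{eq:Ee} gives
\[
\|\cD^{-p/2}E_e\cD^{-p/2}\Pi\|\le C\delta^m\|\cD^{m-p}\Pi\|\le C\delta^p .
\]
Set $|u|^2=\sum_{e\in S_i}\|\cD_e^{p/2}u\|^2$. Adding the two cases and using Cauchy--Schwarz in $e$, we get
\[
|\langle u,Eu'\rangle|\le C\delta^p|u|\,|u'| .
\]
By the definition of $E$ and Step 1, $E\prec\cD_e^0$ for every $e\in S_i$. Thus $|Eu|\le C|u|$, and
\[
\|Eu\|^2=\langle Eu,Eu\rangle\le C\delta^p|Eu|\,|u|\le C\delta^p|u|^2 .
\]
Finally, $\cD_e\le\sum_{x\in e[2\ell]}(\cM+n_x)$ and $e[2\ell]\subset\Sigma_i$, so $|u|\le C\|u\|_i$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:comm}}\label{sec:comm}

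We now work on the torus, with $k=1$, $\alpha=D+2p+2\beta$ and $\|O\|=\|\tilde O\|=1$. In view of \eqref{eq:KL}, both claims are trivial unless \eqref{eq:standing} holds and $R^D(t/R)^{p-1}\le1$. So we assume \eqref{eq:standing} and
\begin{equation}\label{eq:Theta}
\Theta:=R^{D/(p-1)}\le R/t .
\end{equation}

\subsection{Consequences of energy conservation}
Let $H_B$ consist of the terms of $H$ supported in $B\subset\Lambda$. Let $\mathbb E$ denote the average over the offset $\theta\in\{0,\dots,N-1\}$.

\begin{lemma}[Moment bounds]\label{lem:energy}
(a) The bound \eqref{eq:moment} holds for all $s\in\mathbb R$, with $C_p\le C$.

(b) Let $B=X_0[R']$ with $R'\ge R$. Let $u$ be obtained from some $\psi_{s'}$ by applying at most three of the operators $O$, $O^\dagger$ and $\ee^{\ii sH_B}$, $|s|\le R$. Then $\mathbb E\|u\|_{\theta+j}^2\le CR'^D/R$ for $1\le j\le N$.
\end{lemma}

\begin{proof}
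Put $\cE_B=\sum_{x\in B}(1+n_x^p)$. Since $\pm h_{\{x,y\}}\le\bar J(n_x+n_y)$ and $p>1$,
\begin{equation}\label{eq:coercive}
\tfrac12\cE_B-C|B|\le H_B\le C\cE_B .
\end{equation}
For $B=\Lambda$, energy conservation gives $\langle\psi_s,\cE_\Lambda\psi_s\rangle\le(2E_\rho+C)|\Lambda|$. All sites contribute equally by translation invariance, which proves (a).

By \eqref{eq:coercive} and $|B|\le\cE_B$, the operator $\ee^{\ii sH_B}$ is bounded for the norm $\|\cE_B^{1/2}\cdot\|$, uniformly in $s$. So are $O$ and $O^\dagger$, because they commute with $\cE_{B\setminus X_0}+1+n_{X_0}^p$, which is comparable to $\cE_B$. Thus $\|\cE_B^{1/2}u\|^2\le CR'^D$, while $\|\cM^{p/2}u\|\le C$ by tameness. The layers are disjoint subsets of $B$, so $\sum_i\|u\|_i^2\le CR'^D$. Dividing by $N$ gives (b).
\end{proof}

\begin{lemma}[Restricted dynamics]\label{lem:ball}
Let $B=X_0[R']$ with $R'\ge R$. For $0\le s\le t$ and $s'\in\mathbb R$,
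\[
\big\|\big(O(s)-\tau_s^{H_B}(O)\big)\psi_{s'}\big\|\le CR'^{(D+1)/2}(t/R')^{p/2}.
\]
\end{lemma}

\begin{proof}
Condition \eqref{eq:standing} persists as $R$ increases, so it suffices to treat $R'=R$. Use \eqref{eq:tele} with $s$ in place of $t$, once for $H$ and once for $H_B$. The two Hamiltonians have the same $K_i^{\rm in}$, hence the same $O_N$. For $H$, the proof of Theorem \ref{thm:main} bounds $\|(O(s)-O_N)\psi_{s'}\|$ as required, for every $\theta$. For $H_B$, Theorem \ref{thm:short} and Lemma \ref{lem:energy}(b) give
\[
\mathbb E\big\|\big(\tau_s^{H_B}(O)-O_N\big)\psi_{s'}\big\|
\le C\delta^{p/2}\sum_{j=1}^N\mathbb E\big\|\ee^{-\ii(s-j\delta)H_B}\psi_{s'}\big\|_{\theta+j}
\le C(t/R)^{p/2}NR^{(D-1)/2}.\qedhere
\]
\end{proof}

\subsection{The commutator estimates}
\noindent\underline{Step 1:} \emph{Making $\tilde O$ tame.}
Split $\cZ=\cZ_{\rm in}+\cZ_{\rm out}$ into the sums over $X_0[2NL]$ and its complement. Put
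\[
P=\Pi_{\cZ_{\rm out}\le R^\alpha},\qquad A=P\tilde OP .
\]
Then $A$ is supported outside $X_0[2NL]$. It commutes with $1+R^{-\alpha}\cZ_{\rm in}$, which equals $\cM$ up to a factor of $2$ on the range of $P$. So $A$ is tame.

\smallskip\noindent\underline{Step 2:} \emph{Moving $A$ inward.}
Let $\delta=t/N$ and $i_j=\theta+N+1-j$. Define
\[
A_0=A,\qquad A_j=\tau_{-\delta}^{K_{i_j}}(A_{j-1}),\qquad F_j=A_{j-1}(-\delta)-A_j .
\]
Each $A_j$ is tame and supported outside $X_0[(i_j-1)L]$. So Theorem \ref{thm:short} applies to $F_j$ and $F_j^\dagger$, and $A_N$ commutes with $O$. Since $A=A_N(t)+\sum_jF_j(j\delta)$, we have
\begin{equation}\label{eq:commsum}
[O(t),A]=\sum_{j=1}^N\tau^H_{j\delta}\big([O(t-j\delta),F_j]\big).
\end{equation}
Fix $j$ and write $\phi=\psi_{j\delta}$. Choose $R'=R^{(p+1)/(p-1)}$ and $B=X_0[R']$, so that $(R'/R)^{D/2}=\Theta$. Decompose
\[
O(t-j\delta)\phi=u+r,\qquad u=\tau^{H_B}_{t-j\delta}(O)\phi .
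\]
These vectors do not depend on $\theta$. With $\eta=R^{(D-1)/2}(t/R)^{p/2}$, Lemmas \ref{lem:energy} and \ref{lem:ball} give
\[
\delta^p\,\mathbb E\|\phi\|_{i_j}^2\le C\eta^2,\qquad
\delta^p\,\mathbb E\|u\|_{i_j}^2\le C\eta^2\Theta^2,\qquad
\|r\|\le C\eta R\,(R'/R)^{(D+1-p)/2}=C\eta\Theta .
\]
By Theorem \ref{thm:short} and Cauchy--Schwarz,
\begin{align*}
\mathbb E\|[O(t-j\delta),F_j]\phi\|&\le\mathbb E\big(\|F_j\phi\|+\|F_ju\|+2\|r\|\big)\le C\eta\Theta,\\
\mathbb E|\langle\phi,F_jO(t-j\delta)\phi\rangle|&\le\mathbb E\big(|\langle\phi,F_ju\rangle|+\|F_j^\dagger\phi\|\|r\|\big)\le C\eta^2\Theta .
\end{align*}
The second bound, applied to $O^\dagger$ and $A^\dagger$, also covers the product in the opposite order. We sum over the $N\le R$ terms of \eqref{eq:commsum}, whose left-hand side does not depend on $\theta$, and use \eqref{eq:Theta}:
\begin{equation}\label{eq:tamecomm}
\|[O(t),A]\psi\|\le CR^{(D+1)/2}(t/R)^{p/2-1},\qquad|\langle\psi,[O(t),A]\psi\rangle|\le CR^D(t/R)^{p-1}.
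\end{equation}

\smallskip\noindent\underline{Step 3:} \emph{Returning to $\tilde O$.}
The remainder is $G=\tilde O-A=(1-P)\tilde O+P\tilde O(1-P)$. Let $\phi$ be $\psi$, $O(t)\psi$ or $O^\dagger(t)\psi$. The argument for tameness applies equally to the weight $1+\cZ$, and shows that $\|\cZ^{1/2}\phi\|^2\le CR^D$. As $1-P\le R^{-\alpha}\cZ$, we get
\[
\|(1-P)\phi\|\le CR^{(D-\alpha)/2}=CR^{-p-\beta}.
\]
Hence $|\langle\psi,[O(t),G]\psi\rangle|\le CR^{-p}$. Together with \eqref{eq:tamecomm} and \eqref{eq:KL}, this proves (II).

In the same way, $\|G\psi\|\le CR^{-p-\beta}(1+\sup_x\|n_x^{1/2}\tilde O\psi\|)$. Now $G$ commutes with the approximation $O_N$ in \eqref{eq:tele}, so
\[
\|[O(t),G]\psi\|\le2\|G\psi\|+2\|(O(t)-O_N)\psi\|\le2\|G\psi\|+CR^{(D+1)/2}(t/R)^{p/2}.
\]
Adding this to \eqref{eq:tamecomm} and replacing $O,\tilde O$ by their adjoints proves (I).\qed

\section{Conclusions}
Under a bound on the $p$-th moment, the light cone is determined by perturbation theory of order $\lceil p\rceil$ in the hopping. The form of $W$ and translation invariance enter only through Lemma \ref{lem:energy}. We have not optimized the exponents in Theorem \ref{thm:comm}. We also do not know whether the term containing $\sigma$ is needed when $\tilde w=0$, since the example below relies on a finely tuned $\tilde w$.

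\appendix
\section{An example showing that (I) needs the additional term}\label{app}

Take $D=1$, $J_{xy}=1$ and $p>4$. Call $\tilde w$ \emph{admissible} if $\tilde w(0)=0$ and $|\tilde w(n)|\le(n+1)^{p-1/2}$. The vacuum $\Omega$ is translation invariant and has zero energy.

\begin{prop}\label{prop:counter}
Let $R\ge2$, let $\Lambda$ be the ring $\{-R,\dots,R\}$, and put $\rho=|\Omega\rangle\langle\Omega|$ and $O=\Pi_{n_0=0}$. There are an admissible $\tilde w$ and a self-adjoint $\tilde O$ on $\{-R,R\}$ with $\|\tilde O\|=1$ and $\|\rho[O(1),\tilde O]\|_1\ge\frac12$.
\end{prop}

Without $\sigma$, (I) would bound this quantity by $CR^{2-p/2}$, with $C$ independent of $R$ and of the admissible $\tilde w$.

\begin{proof}
We tune $\tilde w$ so that each site resonantly fills its less occupied neighbor. The chain is built by attaching one site at a time. Let $H$ be the Hamiltonian of the sites already present and $\cK_m$ their $m$-particle sector. Let $b$ be the sum of the annihilation operators of the sites adjacent to the new one, and let $H'$ be the enlarged Hamiltonian. In this appendix $N$ is a particle number, which tends to infinity with everything else fixed.

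\smallskip\noindent\underline{Step 1:} \emph{A site that decouples.}
Suppose $\tilde w=0$ at $N$ and $N\pm1$. For $\chi\in\cK_M$ put
\[
\chi_N=\chi\otimes|N\rangle+\frac{\sqrt N\,b^\dagger\chi\otimes|N-1\rangle}{N^p-(N-1)^p}+\frac{\sqrt{N+1}\,b\chi\otimes|N+1\rangle}{N^p-(N+1)^p}.
\]
Then $\chi_N-\chi\otimes|N\rangle\to0$ and $(H'-N^p)\chi_N=(H\chi)\otimes|N\rangle+O(N^{2-p})$.

\smallskip\noindent\underline{Step 2:} \emph{A site that resonates.}
Attach the new site to the end of a chain. Write $|m\rangle\in\cK_m$ for the state with all $m$ particles on the old end site. Fix $M\ge2$, $E\in\mathbb R$, $\kappa>0$, and a unit vector $u=\sum_{m\le M-2}u_m|m\rangle$ with all $u_m>0$. On $\cK_{\le}=\bigoplus_{m\le M-2}\cK_m$, let $T$ be the compression of $b+b^\dagger$ minus the operator that multiplies $\cK_m$ by
\[
\omega_m=(\sqrt m\,u_{m-1}+\sqrt{m+1}\,u_{m+1})/u_m,\qquad u_{-1}=u_{M-1}=0 .
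\]
Then $\ker T=\mathbb Cu$. Indeed, $T$ is a direct sum of Jacobi matrices, one for each configuration of the other old sites. For the empty configuration, $u$ is a null vector and the spectrum is simple. For any other configuration the off-diagonal entries are smaller, so the positive vector $(u_m)$ is mapped to a strictly negative one. By Perron--Frobenius that block is negative definite.

Identify the $N$-particle sector of the enlarged chain with $\bigoplus_{m\le N}\cK_m$, and put $s=\sqrt N$. On $\cK_m$ with $m\le M+2$,
\[
H'-N^p=H+g_m+s(b+b^\dagger)+O(1/s),\qquad g_m=(N-m)^p+\tilde w(N-m)-N^p .
\]
Define $\zeta$ by $\zeta u_{M-2}\sqrt{M(M-1)}=\kappa$, and let $g=-\langle u,Hu\rangle-\zeta(M-1)u_{M-2}^2$. Set $\tilde w(n)=0$ for $M<n<N-M-2$, and choose its next $M+3$ values so that
\[
g_m=g-s\omega_m\ \ (m\le M-2),\qquad g_{M-1}=-N/\zeta,\qquad g_M=\zeta-E,\qquad g_{M+1}=g_{M+2}=N/\zeta .
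\]
These values of $\tilde w$ are $O(N^{p-1})$, hence admissible for large $N$.

We claim that for each $\xi=au+\chi$ with $a\in\mathbb C$ and $\chi\in\cK_M$ there are $\xi_N\to\xi$ with
\begin{equation}\label{eq:link}
(H'-N^p)\xi_N\to(H-E)\chi+a\kappa|M\rangle+\kappa\langle M|\chi\rangle u .
\end{equation}
Let $y=au_{M-2}\sqrt{M-1}\,|M-1\rangle+b\chi\in\cK_{M-1}$ and take
\[
\xi_N=\xi+s^{-1}(\zeta y-\zeta b^\dagger\chi+\xi')+s^{-2}\xi'',\qquad\xi'\in\cK_\le,\quad\xi''\in\cK_{M-1}\oplus\cK_{M+2}.
\]
The terms of order $s$ in $(H'-N^p)\xi_N$ cancel. The terms of order one are as follows.
\begin{itemize}
\item In $\cK_M$: $(H+\zeta-E)\chi+\zeta b^\dagger y-\zeta bb^\dagger\chi=(H-E)\chi+a\kappa|M\rangle$.
\item In $\cK_\le$: $a(H+g)u+\zeta by+T\xi'$. Its component along $u$ is $\kappa\langle M|\chi\rangle u$. Since $\ker T=\mathbb Cu$, we can choose $\xi'$ to cancel the rest.
\item In $\cK_{M-1}$ and $\cK_{M+2}$: a vector independent of $\xi''$, plus $\mp\xi''/\zeta$. We choose $\xi''$ to make these vanish.
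\end{itemize}
There are no others, which proves \eqref{eq:link}.

\smallskip\noindent\underline{Step 3:} \emph{Transfer to the origin.}
Let $\kappa_i=\frac\pi2\sqrt{i(R+1-i)}$. Let $Y_j$ be the Jacobi matrix in the basis $e_0,\dots,e_j$ with zero diagonal and off-diagonal entries $\kappa_1,\dots,\kappa_j$. Consider the open chain $\{-R+1,\dots,j\}$, where $0\le j\le R$. We claim that for each $\eta>0$ there are $M\ge2$, admissible values of $\tilde w$ on $[0,M]$, a real $E$, and a linear map $\iota:\mathbb C^{j+1}\to\cK_M$ such that
\begin{equation}\label{eq:simulate}
\|(H-E)\iota-\iota Y_j\|\le\eta,\qquad\|\iota e_i-|\bn_i\rangle\|\le\eta\quad(0\le i\le j),
\end{equation}
where $\bn_i$ is a configuration whose leftmost particle is at site $i$.

For $j=0$, use Step 1 with $\chi$ the vacuum. To pass from $j$ to $j+1$, use Step 2 with $\kappa=\kappa_{j+1}$ and $\|u-|0\rangle\|\le\eta$. Take $(\iota e_0)_N,\dots,(\iota e_j)_N,u_N$ as the images of the new basis. Since $|\bn_j\rangle=|M\rangle$, \eqref{eq:link} gives \eqref{eq:simulate} for large $N$, with $M$, $E$ and $\eta$ replaced by $N$, $N^p$ and $C_R\eta$. As $\eta$ was arbitrary, the claim follows.

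Finally, take $j=R$, set $\tilde w=0$ above $M$, and close the ring by attaching the site $-R$ as in Step 1. Then \eqref{eq:simulate} holds on the ring, again with arbitrarily small $\eta$. Now $\bn_R$ has particles only at $\pm R$, and $\bn_0$ has a particle at $0$. The matrix $Y_R$ is $\pi$ times the $x$-component of a spin $R/2$, so $\ee^{-\ii Y_R}e_R$ equals $e_0$ up to a phase. This is the perfect transfer chain of \cite{CDEL}. By Duhamel's formula, $\ee^{-\ii H}|\bn_R\rangle$ is within $3\eta$ of $|\bn_0\rangle$, up to a phase. Let $\tilde O=|\bn_R\rangle\langle0|+|0\rangle\langle\bn_R|$, acting on the sites $\pm R$. Then
\[
\|\rho[O(1),\tilde O]\|_1=\|[O(1),\tilde O]\Omega\|=\|\Pi_{n_0\ge1}\ee^{-\ii H}|\bn_R\rangle\|\ge1-3\eta .\qedhere
\]
\end{proof}

\end{document}
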